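\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\X}{\mathcal X}
\newcommand{\F}{\mathcal F}
\newcommand{\la}{\lambda}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\fl}{fl}

\begin{document}

\title{\bf A Short Proof of Variance Asymptotics and Scaling Limits for Random Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
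Let $K_\la$ be the convex hull of a Poisson process of intensity $\la$ in a simple polytope $K\subset\R^d$. Calka and Yukich determined the asymptotic variances of the face numbers and of the volume of $K_\la$, and the scaling limit of its boundary at a vertex of $K$. We give a short proof of these results. Each variance is written as a single integral, over $x\in K$, of a squared norm of the effect of inserting $x$, and the limit is taken by dominated convergence. The same formula shows that the limit is positive. The argument also covers polytopes which are not simple, for which the limit is proportional to the number of flags.
\end{abstract}

\section{Main results}\label{s:main}

Fix $d\ge2$ and a polytope $K\subset\R^d$ with non-empty interior. For $\la\ge1$, write $\cP_\la$ for a Poisson process on $K$ with intensity measure $\la\,dx$, write $K_\la$ for its convex hull, and let $f_k(K_\la)$ count the $k$-dimensional faces of this hull. Expectations of such functionals were studied in the plane by R\'enyi and Sulanke \cite{RS} and in all dimensions by B\'ar\'any and Buchta \cite{BB}. Groeneboom \cite{Gr} obtained second order results in the plane. B\'ar\'any and Reitzner \cite{BR1,BR2} proved central limit theorems in $\R^d$ and found the order of magnitude of the variances.

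Exact variance asymptotics, asked for in the survey \cite{WW}, were established by Calka and Yukich \cite{CY} when $K$ is \emph{simple}, that is, when each vertex lies in exactly $d$ facets. Their proof splits the variance among the vertices of $K$ by means of floating bodies, dyadic Macbeath regions and a dependency graph. It then estimates two-point correlations near each vertex, and it takes the positivity of the limit from the work of B\'ar\'any and Reitzner. Calka and Quilan \cite{CQ} follow a similar scheme for convex hull peeling. We prove the theorems of \cite{CY} without any of these steps. Unless we say otherwise, $K$ is simple.

We first recall the limit model of \cite{CY}. Put $O:=(0,\infty)^d$ and $V:=\{v\in\R^d:\sum_iv_i=0\}$. Let $\cP$ be a Poisson process on $V\times\R$ with intensity $\sqrt d\,e^{dh}\,dv\,dh$, and consider the grains
\[
\Pi^{\downarrow}(v',h'):=\{(v,h):h\le h'-G(v-v')\},\qquad G(v):=\log\Big(\frac1d\sum_{i=1}^de^{v_i}\Big).
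\]
The union of all grains with no point of $\cP$ in their interior is denoted by $\Phi(\cP)$, and $\Ext(\cP):=\cP\cap\partial\Phi(\cP)$. The scaling transform $T^{(\la)}:O\to V\times\R$ is the inverse of
\[
(v,h)\longmapsto\la^{-1/d}e^he^v,\qquad e^v:=(e^{v_1},\dots,e^{v_d}).
\]
In the first two theorems, a volume preserving affine map has been applied so that $K$ coincides with $\overline O$ near the origin. We set $Q_0:=[0,\delta_0]^d$, where $\delta_0:=\exp(-(\log\la)^{1/d})$.

\begin{theo}\label{T1}
As $\la\to\infty$, the image under $T^{(\la)}$ of the set of vertices of $K_\la$ in $Q_0$ converges in distribution to $\Ext(\cP)$.
\end{theo}

\begin{theo}\label{T2}
There is a coupling with the following property. For every $L>0$, with probability tending to one, the parts of $T^{(\la)}(\partial K_\la\cap Q_0)$ and of $\partial\Phi(\cP)$ above the ball $\{v\in V:|v|\le L\}$ are the graph of one and the same continuous function. In particular, the former converges in probability to the latter in the supremum norm.
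\end{theo}

\begin{theo}\label{T3}
For each $k\in\{0,\dots,d-1\}$ there is $F_{k,d}\in(0,\infty)$, depending only on $k$ and $d$, such that
\[
\lim_{\la\to\infty}(\log\la)^{-(d-1)}\Var f_k(K_\la)=F_{k,d}\,f_0(K).
\]
\end{theo}

\begin{theo}\label{T4}
There is $V_d\in(0,\infty)$, depending only on $d$, such that
\[
\lim_{\la\to\infty}\la^2(\log\la)^{-(d-1)}\Var\Vol(K_\la)=V_d\,f_0(K).
\]
\end{theo}

The constants are given by \eqref{constants}. Proposition \ref{twopoint} rewrites them as the integrated covariances of scaling limit functionals that appear in \cite{CY}.

\medskip
\noindent\emph{Remarks.} (i) \emph{The method.} A covariance identity gives $\Var F=\la\int_K\|D_xF\|_*^2\,dx$, where $D_xF$ is the change in $F$ when $x$ is inserted and $\|\cdot\|_*$ is a norm dominated by the $L^2$ norm. This formula involves one point at a time, so no correlations between different parts of $K$ have to be estimated. A point $y$ can be involved in the change caused by $x$ only if the midpoint of $x$ and $y$ is not interior to $K_\la$. This reduces the domination of the integrand to the integral $\int_0^\infty(r+t)^{-a}dt$. The pointwise limit needs no quantitative estimate at all. From the theory of Poisson processes we use the Mecke formula and the covariance identity \eqref{cov}. No earlier result on random polytopes enters the proofs of Theorems \ref{T1}--\ref{T5}.

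\smallskip
\noindent(ii) \emph{Related work.} Theorems \ref{T1}--\ref{T4} and the limit model are due to Calka and Yukich, who trace the logarithmic coordinates to Baryshnikov \cite{Ba}. We use the covariance identity in the form given by Last and Penrose \cite{LP}. The idea of expressing a limiting variance through conditional expectations of an add-one cost, and of deducing its positivity from this, is familiar from Penrose and Yukich \cite{PY}. Upper bounds on variances of random polytopes through the effect of one point go back to Reitzner \cite{Re}, and visibility regions appear in \cite{Vu,BR1}. Lemma \ref{outside} is a version of the orthant argument of B\'ar\'any and Larman \cite{BL}, with a box in place of a Macbeath region. Th\"ale \cite{Th} has recently used difference operators for the normal approximation of random polygons.

\smallskip
\noindent(iii) \emph{General polytopes.} Theorems \ref{T3} and \ref{T4} hold for every polytope once $f_0(K)$ is replaced by the number of flags divided by $d!$; see Proposition \ref{flags}. This extension is left open in \cite[Section 1, Remark (vi)]{CY} and is, to our knowledge, new.

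\medskip
Section \ref{s:general} states a general theorem on weighted functionals, which contains Theorems \ref{T3} and \ref{T4}. Section \ref{s:decomp} gives the variance formula and the moment bound, Section \ref{s:rescaled} treats the limiting hull, and Section \ref{s:proofs} completes the proofs. The Appendix proves Propositions \ref{twopoint} and \ref{flags}, on which the theorems do not depend.

\section{General results}\label{s:general}

\noindent{\bf 2.1. Face and volume measures.} Let $\X\subset\R^d$ be a locally finite set in general position, with convex hull $\co(\X)$. A closed half-space is \emph{empty} for $\X$ if its interior contains no point of $\X$. A point lies in some empty half-space if and only if it is not in $\inter\co(\X)$. For $0\le k\le d-1$, a \emph{$k$-face} of $\X$ is a set $S$ of $k+1$ points such that $S=H\cap\X$ for some empty half-space $H$; we say that $H$ \emph{exposes} $S$. For finite $\X$ these are the vertex sets of the $k$-dimensional faces of $\co(\X)$. A \emph{facet} is a $(d-1)$-face.

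Let $\xi_k(x,\X)$ be the number of $k$-faces of $\X\cup\{x\}$ containing $x$, divided by $k+1$. We reserve the index $k=d$ for the volume, and put
\[
\mu^k_\la:=\sum_{x\in\cP_\la}\xi_k(x,\cP_\la)\,\delta_x\quad(0\le k\le d-1),\qquad
\mu^d_\la(dx):=\la\,\one(x\in K\setminus K_\la)\,dx .
\]
The face measures are those of \cite{CY}. For the volume, \cite{CY} uses an auxiliary measure which assigns pieces of $K\setminus K_\la$ to vertices of $K_\la$; we work with the defect volume itself.

\medskip
\noindent{\bf 2.2. Scaling limit functionals.} A point $x\notin\X$ \emph{creates} the faces of $\X\cup\{x\}$ which contain $x$, and it \emph{destroys} the faces of $\X$ which are not faces of $\X\cup\{x\}$. All other faces are common to the two sets. It also adds to the hull the region
\[
A(x,\X):=\co(\X\cup\{x\})\setminus\co(\X).
\]
Let $\eta$ be a Poisson process of unit intensity on $O$, and let $K_\infty:=\co(\eta)$. Since $(v,h)\mapsto e^he^v$ has Jacobian $\sqrt d\,e^{dh}$, we may take $\cP=T^{(1)}(\eta)$. For $x\in O$ and $k\le d-1$, let $\Delta_k(x)$ be the number of $k$-faces that $x$ creates in $\eta$ minus the number that it destroys. Both numbers are finite by Lemma \ref{stab}. Put $\Delta_d(x):=-\Vol A(x,\eta)$.

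The law of $\eta$ is invariant under positive diagonal matrices of determinant one. Hence the law of $\Delta_k(x)$ depends only on the product $x_1\cdots x_d$, and it suffices to consider the points
\[
p_s:=s^{1/d}(1,\dots,1),\qquad s>0 .
\]

\noindent{\bf 2.3. Limit theory for the face and volume measures.} Give the points of a Poisson process independent marks, uniform on $[0,1]$, and let $\F_t$ be generated by the marked points with mark less than $t$. For square integrable functionals $X,Y$ of the process, define
\[
[X,Y]:=\int_0^1\E\big[\E(X\mid\F_t)\,\E(Y\mid\F_t)\big]\,dt,\qquad \|X\|_*:=[X,X]^{1/2}.
\]
Jensen's inequality gives $\|X\|_*\le\|X\|_2$. Since $\E(X\mid\F_t)\to X$ in $L^2$ as $t\uparrow1$, we have $\|X\|_*=0$ only if $X=0$ almost surely. Thus $\|\cdot\|_*$ is a norm, and it is continuous on $L^2$. Put
\[
m_k:=\int_0^\infty\E\,\xi_k(p_s,\eta)\,ds\quad(k\le d-1),\qquad m_d:=\int_0^\infty\Prob(p_s\notin K_\infty)\,ds,
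\]
\[
\sigma_k^2:=\int_0^\infty\|\Delta_k(p_s)\|_*^2\,ds\quad(0\le k\le d).
\]

\begin{theo}\label{T5}
Let $0\le k\le d$, and let $g:K\to\R$ be bounded, measurable and continuous at the vertices of $K$. Then $m_k<\infty$, $0<\sigma_k^2<\infty$, and, with sums over the vertices $w$ of $K$,
\[
\lim_{\la\to\infty}\frac{\E\langle g,\mu^k_\la\rangle}{(\log\la)^{d-1}}=\frac{m_k}{(d-1)!}\sum_wg(w),\qquad
\lim_{\la\to\infty}\frac{\Var\langle g,\mu^k_\la\rangle}{(\log\la)^{d-1}}=\frac{\sigma_k^2}{(d-1)!}\sum_wg(w)^2 .
\]
\end{theo}

\noindent{\bf 2.4. Deducing Theorems \ref{T3} and \ref{T4}.} The total mass of $\mu^k_\la$ is $f_k(K_\la)$ for $k\le d-1$, and it is $\la\Vol(K)-\la\Vol(K_\la)$ for $k=d$. So the choice $g\equiv1$ gives both theorems, with
\begin{equation}\label{constants}
F_{k,d}=\frac{\sigma_k^2}{(d-1)!},\qquad V_d=\frac{\sigma_d^2}{(d-1)!}.
\end{equation}

\section{Decomposition of the variances}\label{s:decomp}

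\noindent{\bf 3.1. The covariance identity.} For a functional $F$ of point sets, put $D_xF(\X):=F(\X\cup\{x\})-F(\X)$. If $F$ and $F'$ are square integrable functionals of a Poisson process with $\sigma$-finite diffuse intensity measure $\nu$, then
\begin{equation}\label{cov}
\Cov(F,F')=\int[D_xF,D_xF']\,\nu(dx).
\end{equation}
This is Theorem 1.5 of \cite{LP}, applied to the marked process ordered by its marks.

\medskip
\noindent{\bf 3.2. The region affected by a point.} We shall use the following observation repeatedly.

\begin{lemm}\label{obs}
Every face that $x$ creates or destroys in $\X$, and every point of $A(x,\X)$, lies in a half-space which contains $x$ and is empty for $\X$.
\end{lemm}

\begin{proof}
For a created face, take a half-space exposing it in $\X\cup\{x\}$. For a destroyed face, take one exposing it in $\X$. This contains $x$, since otherwise it would still expose the face after the insertion. A point $z\in A(x,\X)$ lies in an empty half-space $\{f\le0\}$, with $f$ affine. As $z$ is a convex combination of $x$, with positive weight, and of points at which $f\ge0$, we get $f(x)\le0$.
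\end{proof}

For $x\in\inter K$, let $U(x)$ be the set of $y\in K$ such that $x$ and $y$ lie in a common half-space which is empty for $\cP_\la$. Put
\[
N(x):=\card\big((\cP_\la\cup\{x\})\cap U(x)\big),\quad W(x):=\la\Vol U(x),\quad M(x):=N(x)^d+W(x).
\]
By Lemma \ref{obs}, $x$ creates or destroys at most $N(x)^d$ faces of each dimension, and $A(x,\cP_\la)\subset U(x)$. Therefore, almost surely,
\begin{equation}\label{DM}
\xi_k(x,\cP_\la)\le M(x)\quad(k\le d-1),\qquad |D_x\langle g,\mu^k_\la\rangle|\le\|g\|_\infty M(x)\quad(k\le d).
\end{equation}

\noindent{\bf 3.3. Moment bounds.} Write $K=\bigcap_i\{\ell_i\ge0\}$, with one affine function $\ell_i$ for each facet. A \emph{basis} is a set $J$ of $d$ indices for which the gradients $\nabla\ell_j$, $j\in J$, are linearly independent. For $x\in\inter K$ define
\[
\phi(x):=\min_{J\text{ basis}}\ \prod_{j\in J}\ell_j(x).
\]
Positive constants $c,C$ may depend on $K$, on $g$ and on the exponents $a,b,p$ below, but never on $\la$ or on points of $K$. The next two lemmas use neither the simplicity nor the boundedness of $K$. In particular they hold for $K=\overline O$.

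\begin{lemm}\label{outside}
For $z\in\inter K$ we have $\Prob(z\notin\inter K_\la)\le2^de^{-c\la\phi(z)}$.
\end{lemm}

\begin{proof}
Let $J$ attain the minimum defining $\phi(z)$, and write $\nabla\ell_i=\sum_{j\in J}a_{ij}\nabla\ell_j$. If $a_{ij}\ne0$, then exchanging $j$ for $i$ gives a basis, so $\ell_j(z)\le\ell_i(z)$ by minimality. Choose $\theta>0$, depending only on $K$, with $\theta\sum_j|a_{ij}|\le1$ for all $i$ and $J$. On the box
\[
\{y:\ |\ell_j(y)-\ell_j(z)|\le\theta\ell_j(z)\text{ for all }j\in J\}
\]
we then have $|\ell_i(y)-\ell_i(z)|\le\ell_i(z)$ for every $i$, so the box lies in $K$. The hyperplanes $\{\ell_j=\ell_j(z)\}$, $j\in J$, cut it into $2^d$ open boxes, each of volume at least $c\phi(z)$. Any half-space containing $z$ has one of these in its interior. So if $z\notin\inter K_\la$, one of them contains no point of $\cP_\la$.
\end{proof}

\begin{lemm}\label{moments}
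For every integer $p\ge1$, every $b>0$ and every $x\in\inter K$,
\[
\E M(x)^p\le C\,(\la\phi(x))^{-b}.
\]
\end{lemm}

\begin{proof}
If $y\in U(x)$, then the midpoint $(x+y)/2$ lies in an empty half-space, hence outside $\inter K_\la$. Lemma \ref{outside} and the bound $e^{-t}\le Ct^{-a}$ give, for any $a>0$,
\begin{equation}\label{kernel}
\Prob(y\in U(x))^{1/p}\le C\Big(\la\phi\big(\tfrac{x+y}2\big)\Big)^{-a}\le C\la^{-a}\sum_J\prod_{j\in J}\big(\ell_j(x)+\ell_j(y)\big)^{-a}.
\end{equation}
Take $a=1+b/p$, and integrate the term indexed by $J$ in the coordinates $t_j=\ell_j(y)\ge0$, $j\in J$. By Minkowski's inequality,
\[
\|W(x)\|_p\le\la\int_K\Prob(y\in U(x))^{1/p}dy\le C\la^{1-a}\sum_J\prod_{j\in J}\int_0^\infty\frac{dt}{(\ell_j(x)+t)^a}\le C(\la\phi(x))^{1-a}.
\]
Thus $\E W(x)^p\le C(\la\phi(x))^{-b}$ for all $p$ and $b$.

Let $N_0:=\card(\cP_\la\cap U(x))$. Adding points to $\cP_\la$ can only shrink $U(x)$, so the multivariate Mecke formula gives
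\[
\E\big[N_0(N_0-1)\cdots(N_0-p+1)\big]\le\la^p\int_{K^p}\Prob\big(y_1,\dots,y_p\in U(x)\big)\,dy_1\cdots dy_p=\E W(x)^p.
\]
Every moment of $N_0$ is a linear combination of factorial moments of positive order, and so it obeys the required bound. Finally, $N(x)=N_0+\one(x\notin\inter K_\la)$, and the last term is covered by Lemma \ref{outside}.
\end{proof}

\section{Properties of the re-scaled convex hull}\label{s:rescaled}

Almost surely, $\eta$ is in general position, has finitely many points in each bounded set, and has infinitely many points in each tube $\{y\in O:y_j<\varepsilon\text{ for all }j\ne i\}$, because the tubes have infinite volume. The arguments of this section use only these three properties.

\begin{lemm}\label{finite}
For each compact $\Lambda\subset O$ there is a finite set $\eta_\Lambda\subset\eta$, with more than $d$ points, such that every half-space which meets $\Lambda$ and is empty for $\eta_\Lambda$ has the form $\{y:u\cdot y\le t\}$ with $u\in O$, and contains no point of $\eta\setminus\eta_\Lambda$.
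\end{lemm}

\begin{proof}
Choose $\varepsilon>0$ with $\Lambda\subset[2\varepsilon,1/\varepsilon]^d$. For each $i$, pick $z^i\in\eta$ with $\|z^i\|_1>d/\varepsilon$ and $z^i_j<\varepsilon$ for all $j\neq i$. Let $R:=\max_i\|z^i\|_1$.

Suppose that $H=\{y:u\cdot y\le t\}$ contains some $x\in\Lambda$ and is empty for $\{z^1,\dots,z^d\}$. Let $u_i$ be the smallest and $u^*$ the largest coordinate of $u$. Since $u\cdot x\le t\le u\cdot z^i$,
\begin{align*}
0\le u\cdot(z^i-x)&=u_i\big(\|z^i\|_1-\|x\|_1\big)-\sum_{j\ne i}(u_j-u_i)(x_j-z^i_j)\\
&\le u_i\big(\|z^i\|_1-\|x\|_1\big)-\varepsilon(u^*-u_i).
\end{align*}
Here $0<\|z^i\|_1-\|x\|_1\le R$. It follows that $u_i\ge0$ and $u^*\le(1+R/\varepsilon)u_i$. As $u\ne0$, this forces $u_i>0$. Each $y\in H\cap O$ now satisfies $u_i\|y\|_1\le t\le u^*R$, whence $\|y\|_1\le R(1+R/\varepsilon)$. Take for $\eta_\Lambda$ any finite subset of $\eta$ with more than $d$ points which contains all points of $\eta$ obeying this bound. The $z^i$ are among them.
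\end{proof}

We record two consequences. First, let $\eta_\Lambda\subset\X\subset\eta$. Then
\begin{equation}\label{trace}
\co(\X)\cap\Lambda=K_\infty\cap\Lambda,\quad\text{and $\X$ and $\eta$ have the same vertices in $\Lambda$.}
\end{equation}
Indeed, a point of $\Lambda\setminus\co(\eta_\Lambda)$ lies in a closed half-space disjoint from $\eta_\Lambda$, hence from $\eta$. Likewise, a half-space exposing a point of $\Lambda$ in $\X$ contains no point of $\eta\setminus\X$.

Second, empty half-spaces meeting $O$ have $u\in O$, and so $K_\infty+O\subset\inter K_\infty$. A ray $\{re^v:r>0\}$ therefore ends up in $\inter K_\infty$. It starts outside $K_\infty$, because $\|\cdot\|_1$ is bounded away from zero on $\eta$. By convexity it crosses $\partial K_\infty$ exactly once, at a point depending continuously on $v$.

\begin{lemm}\label{stab}
Let $x\in O\setminus\eta$ be such that $\eta\cup\{x\}$ is in general position. There is a finite set $\eta^x\subset\eta$ such that, whenever $\eta^x\subset\X\subset\eta$, the point $x$ creates and destroys the same finitely many faces in $\X$ as in $\eta$, and $A(x,\X)$ equals the bounded set $A(x,\eta)$.
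\end{lemm}

\begin{proof}
Put $\Lambda:=\eta_{\{x\}}\cup\{x\}$ and $\eta^x:=\eta_{\{x\}}\cup\eta_\Lambda$. By Lemmas \ref{obs} and \ref{finite}, each face created or destroyed by $x$, in $\X$ or in $\eta$, is a subset $S$ of the finite set $\Lambda$. A half-space exposing such an $S$ in $\X$, $\X\cup\{x\}$, $\eta$ or $\eta\cup\{x\}$ meets $\Lambda$ and is empty for $\eta_\Lambda$, so it misses $\eta\setminus\X$. Hence $S$ is a face of $\X$ if and only if it is a face of $\eta$, and the same holds after inserting $x$.

For finite $\X$, the region $A(x,\X)$ is the union of the pyramids $\co(S\cup\{x\})\setminus\co(S)$ over the destroyed facets $S$, so it does not depend on $\X$. Exhaustion by finite subsets extends this to infinite $\X$.
\end{proof}

\begin{lemm}\label{positive}
We have $\sigma_k^2>0$ for $0\le k\le d$.
\end{lemm}

\begin{proof}
Let $\Lambda\subset O$ be a closed ball centred on $\partial K_\infty$. By \eqref{trace}, the interior of $\Lambda$ contains a relative interior point of a facet $S$ of the polytope $\co(\eta_\Lambda)$. The points $x\in\Lambda$ close to this point and beyond $S$ form an open set, and they lie beyond no other facet of $\co(\eta_\Lambda)$. By Lemma \ref{finite}, the same is true for every finite $\X$ with $\eta_\Lambda\subset\X\subset\eta$. Inserting such an $x$ into $\X$ glues a simplex onto $S$. This adds volume, creates $\binom dk$ faces of dimension $k\le d-1$, and destroys only $S$. By Lemma \ref{stab} and $d\ge2$, we get $\Delta_k(x)\ne0$ for all $k\le d$ and almost all of these $x$.

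Fubini's theorem now gives $\int_O\Prob(\Delta_k(x)\ne0)\,dx>0$. The integrand depends only on $x_1\cdots x_d$, so $\|\Delta_k(p_s)\|_*>0$ for a set of $s$ of positive measure.
\end{proof}

\section{Proof of main results}\label{s:proofs}

\noindent{\bf 5.1. Proof of Theorems \ref{T1} and \ref{T2}.} Write $T:=T^{(1)}$, so that $T^{(\la)}(z)=T(\la^{1/d}z)$. Couple the processes by $\cP=T(\eta)$ and $\la^{1/d}\cP_\la=\eta\cap\la^{1/d}K$. If $z=e^he^v$ and $z'=e^{h'}e^{v'}$, then
\[
\frac1d\sum_{i=1}^d\frac{z_i}{z_i'}=e^{h-h'+G(v-v')}.
\]
So the grains are exactly the images under $T$ of the sets $\{z\in O:u\cdot z\le t\}$ with $u\in O$ and $t>0$. By Lemma \ref{finite}, $\Phi(\cP)=T(O\setminus\inter K_\infty)$, and hence $\partial\Phi(\cP)=T(O\cap\partial K_\infty)$. By \eqref{trace} and general position, $\Ext(\cP)$ is the image of the set of vertices of $\eta$.

Each bounded subset of $O$ lies in $\la^{1/d}Q_0\subset\la^{1/d}K$ for large $\la$. By \eqref{trace}, on any compact $\Lambda\subset O$ the sets $\la^{1/d}K_\la$ and $K_\infty$ eventually coincide and have the same vertices. This proves Theorem \ref{T1}.

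For Theorem \ref{T2}, take $\Lambda$ to be a neighbourhood of the compact set of points where the rays $\{re^v:r>0\}$, $|v|\le L$, cross $\partial K_\infty$. For large $\la$, these rays enter the interior of $\la^{1/d}K_\la$ at the same points. By convexity, each ray meets $\partial K_\la$ just once more, when it leaves $K_\la$. Fix $r_0>0$ so small that the compact set $\{r_0e^v:|v|\le L\}$ lies in $\inter K$. This set is contained in $K_\la$ with probability tending to one, and it is disjoint from $Q_0$ for large $\la$. The exit points are then outside $Q_0$, as required. \qed

\medskip
\noindent{\bf 5.2. Proof of Theorem \ref{T5}.} Let $F:=\langle g,\mu^k_\la\rangle$. It is square integrable, being bounded by a polynomial in $\card\cP_\la$. We proceed in three steps.

\smallskip
\noindent(i) \emph{One-point integrals.} Both $\E F$ and $\Var F$ have the form $\la\int_Kq_\la(x)\,dx$. For the variance, \eqref{cov} gives $q_\la(x)=\|D_xF\|_*^2$. For the mean, $q_\la(x)=g(x)\E\,\xi_k(x,\cP_\la)$ if $k\le d-1$, by the Mecke formula, and $q_\la(x)=g(x)\Prob(x\notin K_\la)$ if $k=d$. In every case, \eqref{DM} and Lemmas \ref{outside} and \ref{moments} show that
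\begin{equation}\label{dom}
|q_\la(x)|\le C\min\big\{(\la\phi(x))^{-1/2},(\la\phi(x))^{-2}\big\}.
\end{equation}

\noindent(ii) \emph{Change of variables.} Normalize the $\ell_i$ to be less than $1$ on $K$. Partition $\inter K$ into sets $R_J$ according to the basis $J$ attaining the minimum in $\phi$, breaking ties in a fixed order. Fix $J$, and put $\la_J:=\la/|\det(\nabla\ell_j)_{j\in J}|$. Define $x_\la=x_\la(s,\alpha)\in\R^d$ by
\[
\ell_j(x_\la)=(s/\la_J)^{\alpha_j}\quad(j\in J),\qquad 0<s<\la_J,\quad \alpha\in\Sigma:=\Big\{\alpha\in(0,1)^J:\sum_j\alpha_j=1\Big\}.
\]
This parametrizes the set where $0<\ell_j<1$ for all $j\in J$, and $s=\la_J\prod_{j\in J}\ell_j(x_\la)$. Passing through the variables $-\log\ell_j=\alpha_j\log(\la_J/s)$, we find
\[
\la\,dx=\log^{d-1}(\la_J/s)\,ds\,d\alpha,
\]
where $d\alpha$ is Lebesgue measure in $d-1$ of the coordinates and has total mass $1/(d-1)!$. Therefore
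\begin{equation}\label{int}
\frac{\la}{(\log\la)^{d-1}}\int_{R_J}q_\la\,dx=\int_\Sigma\int_0^{\la_J}\Big(\frac{\log(\la_J/s)}{\log\la}\Big)^{d-1}\one(x_\la\in R_J)\,q_\la(x_\la)\,ds\,d\alpha .
\end{equation}
On $R_J$, $\la\phi(x_\la)$ is a fixed multiple of $s$. By \eqref{dom}, for $\la\ge2$ the integrand is bounded by the integrable function $C(1+|\log s|)^{d-1}\min\{s^{-1/2},s^{-2}\}$. The first factor of the integrand tends to $1$.

\smallskip
\noindent(iii) \emph{The pointwise limit.} Fix $s$ and $\alpha$. As $\la\to\infty$, $x_\la$ tends to the common zero $w$ of the $\ell_j$, $j\in J$. If $w\notin K$, the integrand in \eqref{int} is eventually zero. If $w\in K$, then $w$ is a vertex and, $K$ being simple, $\ell_i(w)>0$ for all $i\notin J$. Hence $x_\la\in R_J$ for large $\la$. Each vertex arises in this way from exactly one basis.

Suppose that $w$ is a vertex, and consider the affine map
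\[
\tau_\la(y):=s^{1/d}\big(\ell_j(y)/\ell_j(x_\la)\big)_{j\in J}.
\]
It has Jacobian $\la$, sends $x_\la$ to $p_s$, and sends $K$ into $\overline O$. We may therefore realize $\cP_\la$, with its marks, as $\tau_\la^{-1}(\eta\cap\tau_\la K)$. By independence, conditioning also on the marked points of $\eta$ outside $\tau_\la K$ does not change $\|D_{x_\la}F\|_*$.

We have $\tau_\la^{-1}(z)\to w$ uniformly for $z$ in bounded sets. So $\tau_\la K$ eventually contains any given finite subset of $O$, in particular the set $\eta^{p_s}$ of Lemma \ref{stab}. From then on, the faces created and destroyed by $x_\la$, and the region it adds, are the preimages under $\tau_\la$ of those for $p_s$ and $\eta$. These preimages shrink to $w$, where $g$ is continuous. Consequently, almost surely,
\[
D_{x_\la}F\to g(w)\Delta_k(p_s),\qquad \xi_k(x_\la,\cP_\la)\to\xi_k(p_s,\eta),\qquad \one(x_\la\notin K_\la)\to\one(p_s\notin K_\infty),
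\]
the second limit being for $k\le d-1$. The fourth moments are bounded in $\la$, by \eqref{DM} and Lemma \ref{moments}. So the convergence holds in $L^2$, and hence for $\|\cdot\|_*$.

In the case of the variance, this gives $q_\la(x_\la)\to g(w)^2\|\Delta_k(p_s)\|_*^2$. By dominated convergence, $\sigma_k^2$ is finite and \eqref{int} tends to $g(w)^2\sigma_k^2/(d-1)!$. In the case of the mean, $m_k$ is finite and \eqref{int} tends to $g(w)m_k/(d-1)!$. Summing over $J$ and recalling Lemma \ref{positive} completes the proof. \qed

\section{Appendix}\label{s:app}

\noindent{\bf 6.1. The constants as integrated covariances.} We show that our constants are given by the formulas of \cite{CY}. Let $\xi_d(x,\eta)$ be the sum of $d^{-1}\Vol\co(S\cup\{0\})$ over the facets $S$ of $\eta\cup\{x\}$ containing $x$. For $0\le k\le d$ put
\[
c_k(x,y):=\E\big[\xi_k(x,\eta\cup\{y\})\,\xi_k(y,\eta\cup\{x\})\big]-\E\,\xi_k(x,\eta)\;\E\,\xi_k(y,\eta).
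\]

\begin{prop}\label{twopoint}
We have $m_d=\int_0^\infty\E\,\xi_d(p_s,\eta)\,ds$. Moreover, for $0\le k\le d$,
\begin{equation}\label{two}
\sigma_k^2=\int_0^\infty\Big(\E\,\xi_k(p_s,\eta)^2+\int_Oc_k(p_s,y)\,dy\Big)ds,
\end{equation}
and the integrals converge absolutely.
\end{prop}

Under $T^{(1)}$, the $\xi_k(\cdot,\eta)$ become the scaling limit functionals $\xi^{(\infty)}$ of \cite[Section 2.2]{CY}. The substitution $s=e^{dh}$ turns the right side of \eqref{two} into $\sqrt d$ times the quantity $\sigma^2(\xi^{(\infty)})$ defined in \cite[Section 2.3]{CY}. The prefactor $d^{-d+1}\Vol(S(d))$ used there equals $\sqrt d/(d-1)!$, so the two expressions for $F_{k,d}$ and $V_d$ agree.

\begin{proof}
We apply Section \ref{s:decomp} with $K=\overline O$, $\la=1$ and $\phi(x)=x_1\cdots x_d$, and drop the index $k$. If $k\le d-1$, give each $k$-face the weight $1$. If $k=d$, give each facet $S$ the weight $\Vol\co(S\cup\{0\})$. Then $\xi$ divides each weight equally among the points of the face.

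By Section \ref{s:rescaled}, the simplices $\co(S\cup\{0\})$ tile $O\setminus K_\infty$ up to a null set, and each lies in the half-space exposing $S$. The same is true after inserting finitely many points. As in Lemma \ref{obs}, we obtain the following two facts.
\begin{itemize}
\item[(a)] Both $\xi(x,\eta)$ and $\xi(x,\eta\cup\{y\})$ are at most $2^dM(x)$, and they are equal unless $y\in U(x)$.
\item[(b)] The weight created by $x$ minus the weight destroyed by $x$ is $\Delta(x)$, and the sum of the two is at most $2M(x)$.
\end{itemize}

\emph{Absolute convergence.} Let $\mathcal D$ be the class of functions on $O$ that are bounded by a multiple of $\phi^{-b}$ for every $b>0$. It is closed under sums and products, and its members are integrable along $s\mapsto p_s$. By Lemma \ref{moments} it contains $\psi(x):=\|M(x)\|_4$. The symmetric kernel $\kappa(x,y):=\Prob(y\in U(x))^{1/4}$ maps $\mathcal D$ into itself, since \eqref{kernel} gives, for every $a>1/2$,
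\[
\int_O\kappa(x,y)\phi(y)^{-1/2}dy\le C\prod_{j=1}^d\int_0^\infty(x_j+t)^{-a}t^{-1/2}dt=C'\phi(x)^{1/2-a}.
\]
By (a) and H\"older's inequality, $c(x,y)$ differs from $\Cov(\xi(x,\eta),\xi(y,\eta))$ by at most $C\psi(x)\psi(y)\kappa(x,y)$, and $\|D_z\xi(x,\cdot)\|_2\le C\psi(x)\kappa(x,z)$. Bounding the covariance by means of \eqref{cov}, we get
\[
\int_O|c(x,y)|\,dy\le C\psi(x)\big(\kappa\psi+\kappa(\kappa\psi)\big)(x),
\]
and the right side belongs to $\mathcal D$.

\emph{The identities.} Let $\Gamma$ be the group of diagonal matrices of determinant one whose first $d-1$ entries are integer powers of $e$. Put $\Omega:=[1,e)^{d-1}\times(0,\infty)$. The sets $\gamma\Omega$, $\gamma\in\Gamma$, partition $O$, and $\int_\Omega q(x)\,dx=\int_0^\infty q(p_s)\,ds$ whenever $q(x)$ depends only on $\phi(x)$. Let
\[
Z_\gamma:=\sum_{x\in\eta\cap\gamma\Omega}\xi(x,\eta).
\]
By the Mecke formula and (a), $\E Z_\gamma^2\le C\int_\Omega\psi^2+C(\int_\Omega\psi)^2<\infty$. The Mecke formula also shows that $\sum_\gamma\Cov(Z_1,Z_\gamma)$ equals the right side of \eqref{two}. On the other hand, \eqref{cov} and the invariance under $\Gamma$ give
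\[
\sum_\gamma\Cov(Z_1,Z_\gamma)=\sum_\gamma\int_O[D_zZ_1,D_zZ_\gamma]\,dz=\int_\Omega\sum_{\gamma,\gamma'}[D_zZ_{\gamma'},D_zZ_\gamma]\,dz=\int_\Omega\|\Delta(z)\|_*^2\,dz=\sigma^2 .
\]
Here we used (b) in the form $\sum_\gamma D_zZ_\gamma=\Delta(z)$ and $\sum_\gamma|D_zZ_\gamma|\le2M(z)$; the latter bound justifies the rearrangements. This proves \eqref{two}.

Finally let $k=d$, and define $Z_\gamma^{\gamma'}$ as $Z_\gamma$, but counting only the volume inside $\gamma'\Omega$. By invariance,
\[
\int_\Omega\E\,\xi(x,\eta)\,dx=\sum_\gamma\E Z_1^\gamma=\sum_\gamma\E Z_{\gamma^{-1}}^1=\E\Vol(\Omega\setminus K_\infty)=m_d .\qedhere
\]
\end{proof}

\noindent{\bf 6.2. Polytopes which are not simple.} Let $\fl(K)$ be the number of flags of $K$, that is, of chains $F_0\subset\dots\subset F_{d-1}$ of faces with $\dim F_i=i$. A simple polytope has $\fl(K)=d!\,f_0(K)$.

\begin{prop}\label{flags}
Theorems \ref{T3} and \ref{T4} hold for every $d$-dimensional polytope $K$, with the same constants and with $\fl(K)/d!$ in place of $f_0(K)$.
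\end{prop}

\begin{proof}
Take $g\equiv1$ in Section 5.2. Steps (i) and (ii) do not use simplicity. In step (iii) we may assume that the coordinates of $\alpha$ are distinct. List the coefficients of a non-zero affine function $a_0+\sum_{j\in J}a_j\ell_j$ with $a_0$ first and the others in order of increasing $\alpha_j$. For large $\la$, its value at $x_\la$ has the sign of its first non-zero coefficient.

Apply this to the functions $\ell_i$ and $\ell_i-\ell_{i'}$. The numbers $\ell_i(x_\la)$ are eventually distinct and non-zero, and their signs and order depend only on $J$ and on the ordering of $\alpha$. When these numbers are positive, the minimizing basis is unique and is found by the greedy algorithm, which uses only their order. So $x_\la$ is either eventually in $R_J$ or eventually outside it, and which case occurs depends only on the pair formed by $J$ and the ordering. Let $n(K)$ count the pairs for which the first case occurs.

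For such a pair, the first non-zero coefficient of every $\ell_i$ is positive. Hence $\tau_\la^{-1}(z)\in K$ eventually, for each $z\in O$. This is all that step (iii) requires when $g\equiv1$. Each ordering occupies a fraction $1/d!$ of $\Sigma$, so both limits in Theorem \ref{T5} hold for $g\equiv1$ with the sums replaced by $n(K)/d!$.

It remains to identify $n(K)$. B\'ar\'any and Buchta \cite{BB} proved that the expected volume missed by the hull of $n$ independent uniform points in a polytope $K$ of unit volume is asymptotic to $b_d\fl(K)\,n^{-1}(\log n)^{d-1}$, where $b_d>0$ depends only on $d$. Averaging over a Poisson number of points gives the same formula for $K_\la$, with $\la$ in place of $n$. Comparing with our limit for $\E\langle1,\mu^d_\la\rangle$, we see that $n(K)/\fl(K)$ depends only on $d$. For a simplex this ratio is $1$.
\end{proof}

\end{document}
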